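\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\title{A short proof of the motivic Segal conjecture for $\mu_\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\pr}{pr}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\longto}{\longrightarrow}
\renewcommand{\:}{\colon}

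\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the motivic Lin and Gunawardena theorems of
Gregersen and Rognes, for all primes and over all the base schemes they
consider. The main step is a change of variables that splits a groupoid
of additive substitutions as a product. It takes the place of the motivic
Singer constructions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\ell$ be a prime. The Thom spectra of the negative multiples of the
standard line bundle over $BC_\ell$ form a tower, whose homotopy limit is
$\ell$-adically equivalent to $S^{-1}$. This is Segal's conjecture for
$C_\ell$, due to Lin~\cite{Lin80} for $\ell=2$ and to
Gunawardena~\cite{Gun81} for $\ell$ odd. The underlying $\Ext$-calculation
was shortened by Lin--Davis--Mahowald--Adams~\cite{LDMA80}, and treated by
means of the Singer construction by Adams--Gunawardena--Miller~\cite{AGM85}.
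Proofs based on forms of topological Hochschild homology were later given by
Hahn--Wilson~\cite{HW21}, Angelini-Knoll--Zou~\cite{AKZ25} and
Nikolaus~\cite{Nik26}.

Gregersen and Rognes~\cite{GR23}, building on Gregersen's thesis, proved the
motivic analogue. To state it, write $\bS$ for the motivic sphere spectrum,
$\eta$ for the Hopf map, and $\gamma^*$ for the pullback of $\sO(1)$ from
$\bP^{n-1}$ to the lens space $L^{2n-1} = (\bA^n \setminus \{0\})/\mu_\ell$.
Put
$$
L_{-2m}^\infty = \hocolim_n Th(-m\gamma^* \downarrow L^{2n-1})
\qquad\text{and}\qquad
L_{-\infty}^\infty = \holim_m L_{-2m}^\infty \,.
$$

\begin{theorem} \label{thm:main}
Suppose that the scheme $S$ is Noetherian of finite dimension and
essentially smooth over a field or a Dedekind domain, and that $\ell$ is
invertible on~$S$. Then there is a map
$e \: \bS \to \Sigma^{1,0} L_{-\infty}^\infty$ whose completion
$$
e^\wedge_{\ell,\eta} \: \bS^\wedge_{\ell,\eta}
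	\longto (\Sigma^{1,0} L_{-\infty}^\infty)^\wedge_{\ell,\eta}
$$
is an equivalence in $SH(S)$, and in particular a $\pi_{*,*}$-isomorphism.
\end{theorem}

In \cite[Thm.~1.1]{GR23} the equivalence is asserted over fields, and the
$\pi_{*,*}$-isomorphism in general. The step from the latter to an
equivalence is formal, so what is new here is the proof.

The idea is as follows. After reducing the motivic coefficients to
$\bF_\ell$, the cobar complex of $\bS$ consists of the functions on the
nerve of a group $G$ of additive substitutions. That of
$\Sigma^{1,0} L_{-\infty}^\infty$ consists of the functions on the nerve of
the action groupoid of $G$ on pairs $(u,v)$, with $u$ odd and $v$
invertible. Conjugation by the substitution
$$
(z,y) \longmapsto (z - uv^{-1}y, \ y - v^{1-\ell} y^\ell) \,,
$$
which sends $(u,v)$ to zero, identifies this groupoid with the product of
$G$ and an acyclic groupoid. The argument is the same at all primes. It does
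without the subalgebras $A(n)$ and their bimodules, the Adem relations, the
Singer constructions and the delayed limit Adams spectral sequence, which
occupy most of \cite[\S\S2--9]{GR23}. We quote only the general facts
(A)--(E) stated below, and use neither the results of~\cite{GR23} nor the
classical theorems of Lin and Gunawardena.

Several ingredients are borrowed. Reading Milnor's coproduct~\cite{Mil58}
as composition of substitutions is standard, see Inoue~\cite{Ino06} for odd
primes. The polynomial $y - v^{1-\ell}y^\ell$ is a normalized total Steenrod
power, cf.~Bullett--Macdonald~\cite{BM82}, and its role as a quotient
isogeny is familiar from Ando~\cite{And95}. The closest precursors of our
splitting are the structure theorems over $A(n)$ and $A(n-1)$ in
\cite{LDMA80}, \cite[\S2]{AGM85} and \cite[\S3]{GR23}. The acyclicity
statement, Lemma~\ref{lem:acyclic}, is \cite[Lem.~4]{Nik26} with an
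exterior variable added, and has the same proof, which Nikolaus attributes
to Ogus. He reaches that complex through B\"okstedt periodicity and the Tate
diagonal, whereas we find it as a tensor factor of the cobar complex.
Finally, the map $e$ and the use of the residue pairing follow
\cite[\S6, \S10]{GR23}.

In Section~\ref{sec:coefficients} we recall the motivic background and
filter the cobar construction by its coefficients.
Section~\ref{sec:groupoids} contains the splitting and its cohomological
consequence, Theorem~\ref{thm:algebra}. In Section~\ref{sec:tower} we
construct $e$ and express the homology of the tower in terms of the action
groupoid. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{The dual Steenrod algebra and its coefficients}
\label{sec:coefficients}

Let $S$ be as in Theorem~\ref{thm:main}, of dimension~$d$. We may and do
assume that $S$ is connected. We regard $SH(S)$ as a stable
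$\infty$-category and write $\Sigma = \Sigma^{1,0}$. Bidegrees $(t,w)$ are
homological, $t$ is called the degree, and limits of bigraded groups are
formed one bidegree at a time. The cohomology of a cosimplicial abelian
group is that of its associated cochain complex.

Let $H$ be the mod~$\ell$ motivic Eilenberg--MacLane $E_\infty$ ring
spectrum~\cite{Spi18}, with its standard orientation, and let
$H^{p,q} = \pi_{-p,-q} H$. The smash powers $E^s = H^{\wedge(s+1)}$ form a
cosimplicial ring spectrum, and we set $R^s = \pi_{*,*} E^s$. For a class $c$
in $H$-cohomology and $0 \le a \le s$, let $c_a$ be its image in
$E^s$-cohomology under the inclusion of the $a$-th factor. We let $H$ act on
$E^s$ through the zeroth factor. The following facts are known.

\begin{itemize}
\item[(A)]
$H^{0,0} = \bF_\ell$, and $H^{p,q} = 0$ unless $q \ge 0$ and
$0 \le p \le q+d$. See \cite[Thm.~1.2, Cor.~4.4]{Gei04} and
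\cite[Cor.~4.26]{Hoy15}.

\item[(B)]
$L^{2n-1}$ is the complement of the zero section in
$\sO(-\ell) \downarrow \bP^{n-1}$. The cofiber sequence
\begin{equation} \label{eq:gysin}
L^{2n-1}_+ \longto \bP^{n-1}_+ \longto Th(\sO(-\ell) \downarrow \bP^{n-1})
\end{equation}
has null second map after smashing with $H$, so $H \wedge L^{2n-1}_+$ is a
finite free $H$-module. The cohomology of $L^{2n-1}$ has the
$H^{*,*}$-basis $u^\epsilon v^k$, with $\epsilon \in \{0,1\}$ and
$0 \le k < n$. Here $v \in H^{2,1}(L^{2n-1})$ is the Euler class of
$\gamma^*$, with $v^n=0$, and the classes $u \in H^{1,1}(L^{2n-1})$ are
compatible for varying~$n$. See \cite[\S6]{Voe03} and \cite[\S10]{Spi18}.

\item[(C)]
There are classes $\tau_i, \xi_i \in R^1$ for $i \ge 0$, of bidegrees
$(2\ell^i-1,\ell^i-1)$ and $(2\ell^i-2,\ell^i-1)$, with $\xi_0=1$ and
\begin{equation} \label{eq:coaction}
u_1 = u_0 + \sum_i \tau_i v_0^{\ell^i} \,, \qquad
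v_1 = \sum_i \xi_i v_0^{\ell^i} \,.
\end{equation}
The $H$-module $E^1$ is free on the monomials in
$\tau_0, \tau_1, \dots, \xi_1, \xi_2, \dots$ that are square-free in
the~$\tau_i$. Each $\tau_i^2$ is zero for $\ell$ odd, and lies in the ideal
generated by $H^{0,1}$ and $H^{1,1}$ for $\ell=2$. The coproduct is
$$
\psi(\tau_k) = \tau_k \otimes 1 + \sum_{i+j=k} \xi_i^{\ell^j} \otimes \tau_j
\,, \qquad
\psi(\xi_k) = \sum_{i+j=k} \xi_i^{\ell^j} \otimes \xi_j \,.
$$
See \cite[\S12]{Voe03}, \cite[\S5]{HKO17}, \cite[Thm.~10.26]{Spi18} and
\cite[\S4]{WO17}.

\item[(D)]
If $Z \in SH(S)$ is bounded below in the homotopy $t$-structure, then there
is a natural equivalence
$Z^\wedge_{\ell,\eta} \simeq \Tot(E^\bullet \wedge Z)$, where
$Z^\wedge_{\ell,\eta} = \holim_n Z/(\ell^n,\eta^n)$. This is Mantovani's
description of the $H$-nilpotent completion
\cite[Thms.~1.0.2 and~1.0.4, \S5]{Man21}.
\end{itemize}

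By (C), $R^s$ is free over $H^{*,*}$ on the products of $s$ monomials, the
$a$-th of which comes from the factors $a-1$ and $a$ of~$E^s$. We call these
products monomials, too.

\begin{definition}
Let $I^r = \bigoplus_{p+q \ge r} H^{p,q}$. By (A) these are ideals, with
$I^0 = H^{*,*}$ and $I^0/I^1 = \bF_\ell$. The \emph{reduction} of an
$H^{*,*}$-module $M$ is $\bar M = M/I^1 M$.
\end{definition}

\begin{lemma} \label{lem:filtration}
Let $M^\bullet$ be a cosimplicial $R^\bullet$-module, with each $M^s$ free
over~$R^s$.

(a) Each $I^r M^\bullet$ is a cosimplicial submodule, and multiplication
induces a natural cosimplicial isomorphism
$$
(I^r/I^{r+1}) \otimes_{\bF_\ell} \bar M^\bullet
	\cong I^r M^\bullet / I^{r+1} M^\bullet \,.
$$

(b) If each $M^s$ has a basis in bidegrees $(t',w')$ with $t' \ge 2w'$, then
$I^r M^\bullet$ vanishes in bidegree $(t,w)$ for $r > 3d + 2(t-2w)$.
\end{lemma}

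\begin{proof}
(a) Let $c \in H^{p,q}$, and expand $c_a \in R^s$ in the monomial basis.
Every monomial other than~$1$ has positive degree and non-negative weight,
so its coefficient lies in $I^{p+q+1}$. The multiplication $E^s \to H$ kills
these monomials by~(A), so the coefficient of $1$ is~$c$. Thus
$c_a \equiv c_0 \bmod I^{p+q+1} R^s$. A cosimplicial operator $\theta$ takes
$c_0 x$ to $c_{\theta(0)} \theta(x)$. Hence it preserves the filtration and
commutes with the displayed map. That map is bijective because $M^s$ is free
over $H^{*,*}$.

(b) The monomials satisfy $t' \ge 2w'$, so $M^s$ has an $H^{*,*}$-basis with
this property. If an element of bidegree $(t,w)$ has a nonzero coefficient
in $H^{p,q}$, then $2q-p \le t-2w$. By~(A),
$p+q = 3(p-q) + 2(2q-p) \le 3d + 2(t-2w)$.
\end{proof}

In particular $\bar R^\bullet$ is a cosimplicial ring. By (C) it is the
cobar construction $\bar R^s = A^{\otimes s}$ on the Hopf algebra
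$$
A = \bar R^1 = \Lambda[\tau_0, \tau_1, \dots] \otimes
	\bF_\ell[\xi_1, \xi_2, \dots] \,.
$$
This description is valid for $\ell=2$ as well as for $\ell$ odd.

\section{An isomorphism of groupoids}
\label{sec:groupoids}

By a \emph{test algebra} we mean a bigraded $\bF_\ell$-algebra $B$ that is
graded commutative with respect to the degree, and whose elements of odd
degree square to zero. All elements and series below are homogeneous.

For a functor $F$ from test algebras to sets, let $\sO(F)$ be the bigraded
ring whose elements of bidegree $(t,w)$ are the natural maps
$F(B) \to B_{t,w}$. If $F$ is representable, then $\sO(F)$ is the
representing algebra. If $F$ is an increasing union of subfunctors $F_n$,
then $\sO(F) = \lim_n \sO(F_n)$. We write $N_\bullet$ for the nerve of a
group or groupoid.

\begin{definition}
Give $z$ and $y$ the bidegrees $(-1,-1)$ and $(-2,-1)$. Let $\Gamma(B)$ be
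the group, under composition, of bidegree-preserving substitutions
$$
g(z,y) = (z + b(y), f(y)) \,, \qquad
b(y) = \sum_{i\ge0} b_i y^{\ell^i} \,, \quad
f(y) = y + \sum_{i\ge1} f_i y^{\ell^i} \,,
$$
with coefficients in~$B$. Let $G(B) \subset \Gamma(B)$ consist of those $g$
for which $b(y)$ and $f(y)-y$ are polynomials with nilpotent coefficients.
\end{definition}

The functor $\Gamma$ is represented by $A$, through $\tau_i \mapsto b_i$ and
$\xi_i \mapsto f_i$, and $\psi$ represents
$(g_1,g_2) \mapsto g_2 \circ g_1$. An element lies in $G(B)$ precisely if
its classifying homomorphism $A \to B$ vanishes in all large degrees. The
coproduct and antipode preserve degrees, so $G(B)$ is a subgroup. Likewise,
$G^s$ is the union over $r$ of the functors represented by the finite
algebras $\bar R^s / \bar R^s_{>r}$ obtained by truncating above degree~$r$.
Hence
$$
\sO(N_\bullet \Gamma) = \sO(N_\bullet G) = \bar R^\bullet \,.
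$$

\begin{definition}
Let $X(B)$ be the set of pairs $x = (u,v) \in B_{-1,-1} \times B_{-2,-1}$
with $v$ invertible. This functor is represented by
$P = \Lambda[u] \otimes \bF_\ell[v^{\pm1}]$, and $G$ acts on it by
evaluation. We consider two groupoids with object set $X(B)$.

(a) The \emph{action groupoid} $\sG(B)$ has an arrow $g \: x \to g(x)$ for
each $g \in G(B)$ and $x \in X(B)$.

(b) The \emph{infinitesimal groupoid} $\sI(B)$ has one arrow
$(u,v) \to (u',v')$ if $v'-v$ is nilpotent, and none otherwise.
\end{definition}

Let $C^\bullet = \sO(N_\bullet \sG)$. Recording the initial object of a
chain of arrows identifies $N_s \sG$ with $G^s \times X$. Therefore
$$
C^s = \lim_r \, (\bar R^s / \bar R^s_{>r}) \otimes P
	= (\bar R^s \otimes \Lambda[u])(\!(v)\!)
$$
is a ring of homogeneous Laurent series. A cosimplicial operator $\theta$
acts $v$-adically continuously. It acts on coefficients as in
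$\bar R^\bullet$, and sends $(u,v)$ to
\begin{equation} \label{eq:vertices}
(u_a,v_a) = (g_a \circ \dots \circ g_1)(u,v) \,, \qquad a = \theta(0) \,,
\end{equation}
where $g_1, g_2, \dots$ are the universal substitutions.

For $x = (u,v) \in X(B)$, define $\kappa_x \in \Gamma(B)$ by
$$
\kappa_x(z,y) = (z - uv^{-1}y, \wp_v(y)) \,, \qquad
\wp_v(y) = y - v^{1-\ell} y^\ell \,.
$$
The coefficient $v^{1-\ell}$ is a unit, so $\kappa_x \notin G(B)$ unless
$B=0$. Define a functor $\phi \: \sG(B) \to \Gamma(B)$ by
$$
\phi(g \: x \to x') = \kappa_{x'} \circ g \circ \kappa_x^{-1} \,.
$$

\begin{proposition} \label{prop:splitting}
The functor $\phi$ takes values in $G$, and
$$
\sG \longto G \times \sI \,, \qquad
(g \: x \to x') \longmapsto (\phi(g), x \to x')
$$
is an isomorphism of groupoids, natural in the test algebra.
\end{proposition}

\begin{proof}
We begin with two properties of $\wp_v$. Call a polynomial \emph{additive}
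if it is a $B$-linear combination of the $y^{\ell^i}$.
\begin{itemize}
\item[(i)]
An additive polynomial that vanishes at $v$ is an additive polynomial in
$\wp_v(y)$. Indeed, $y, \wp_v(y), \wp_v(y)^\ell, \wp_v(y)^{\ell^2}, \dots$
have invertible leading coefficients, so they form a basis for the additive
polynomials. At $y=v$ the first is a unit and the others vanish.
\item[(ii)]
$\wp_v$ is an automorphism of the additive group of nilpotent elements of
bidegree $(-2,-1)$, both in $B$ and in $B[y]$. Indeed, it equals $1-\nu$,
where $\nu(h) = v^{1-\ell}h^\ell$ is additive and locally nilpotent. The
inverse $\sum_k \nu^k$ preserves additive polynomials with nilpotent
coefficients.
\end{itemize}

Fix $x = (u,v)$ and $x' = (u',v')$. We may assume that $v'-v$ is nilpotent,
as otherwise neither groupoid has an arrow $x \to x'$. The relation
$\tilde g \circ \kappa_x = \kappa_{x'} \circ g$ defines a bijection
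$g \leftrightarrow \tilde g$ of $\Gamma(B)$ with itself. In components it
reads
\begin{align}
\tilde f(\wp_v(y)) &= \wp_{v'}(f(y)) \,, \label{eq:f} \\
\tilde b(\wp_v(y)) &= b(y) + u v^{-1} y - u' (v')^{-1} f(y) \,. \label{eq:b}
\end{align}
We must show that $\tilde g \in G(B)$ if and only if $g \in G(B)$ and
$g(x) = x'$.

Suppose that $g \in G(B)$, with $f(v) = v'$ and $u + b(v) = u'$. The right
hand sides of \eqref{eq:f} and~\eqref{eq:b} are then additive polynomials
vanishing at~$v$, so $\tilde f$ and $\tilde b$ are polynomials by~(i).
Modulo nilpotents we have $f(y) = y$ and $v' = v$, and hence
$\tilde f(y) = y$. The coefficients of $\tilde b$ have odd degree, so they
are nilpotent. Thus $\tilde g \in G(B)$.

Conversely, suppose that $\tilde g \in G(B)$. With $f(y) = y + h(y)$,
equation~\eqref{eq:f} becomes
$$
\wp_{v'}(h(y)) = \tilde f(\wp_v(y)) - \wp_{v'}(y) \,.
$$
The right hand side is an additive polynomial with nilpotent coefficients.
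By~(ii) there is a solution of the same kind, and it equals $h$ because the
power series $\wp_{v'}$ is invertible under composition. By~\eqref{eq:b},
$b$ is a polynomial too, so $g \in G(B)$. Setting $y=v$ in~\eqref{eq:f}
gives $\wp_{v'}(f(v)) = 0 = \wp_{v'}(v')$. Since $f(v) - v'$ is nilpotent,
(ii) gives $f(v) = v'$. Setting $y=v$ in~\eqref{eq:b} now gives
$u + b(v) = u'$.
\end{proof}

\begin{lemma}[cf.~{\cite[Lem.~4]{Nik26}}] \label{lem:acyclic}
The unit $\bF_\ell \to \sO(N_\bullet \sI)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The groupoid $\sI$ is the increasing union of the subgroupoids $\sI_n$ given
by $(v')^{\ell^n} = v^{\ell^n}$. Let $P_n = \bF_\ell[v^{\pm\ell^n}]$. Then
$\sO(N_s \sI_n) = P \otimes_{P_n} \dots \otimes_{P_n} P$, with $s+1$
factors, is the Amitsur complex of $P_n \subset P$. This inclusion has a
$P_n$-linear retraction, so the complex is a resolution of~$P_n$. Its terms
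are finite in each bidegree, so cohomology commutes with the limit over~$n$.
Finally, $\bigcap_n P_n = \bF_\ell$.
\end{proof}

\begin{theorem} \label{thm:algebra}
The inclusion $\bar R^\bullet \to C^\bullet$ is a quasi-isomorphism.
\end{theorem}

\begin{proof}
In each bidegree $\alpha$, Proposition~\ref{prop:splitting} gives a
cosimplicial isomorphism
$$
C^\bullet_\alpha
\cong \lim_r \bigl( (\bar R^\bullet / \bar R^\bullet_{>r})
	\otimes \sO(N_\bullet \sI) \bigr)_\alpha
= \prod_{\beta \in \bZ^2}
	\bar R^\bullet_\beta \otimes \sO(N_\bullet \sI)_{\alpha-\beta} \,,
$$
under which $\phi^* \: \bar R^\bullet \to C^\bullet$ becomes
$c \mapsto c \otimes 1$. By Lemma~\ref{lem:acyclic} and the
Eilenberg--Zilber and K\"unneth theorems, the factors with
$\beta \ne \alpha$ are acyclic, and $\bar R^\bullet_\alpha$ maps to the
remaining factor by a quasi-isomorphism. Hence $\phi^*$ is a
quasi-isomorphism.

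The inclusion is induced by the functor $\pr \: \sG \to \Gamma$ taking
$g \: x \to x'$ to~$g$. By the definition of $\phi$, the elements $\kappa_x$
form a natural transformation from $\pr$ to~$\phi$. This gives a simplicial
homotopy between the two maps $N_\bullet \sG(B) \to N_\bullet \Gamma(B)$,
natural in~$B$, and therefore a cochain homotopy between $\pr^*$
and~$\phi^*$.
\end{proof}

\section{The tower of stunted lens spectra}
\label{sec:tower}

For a virtual bundle $\beta$ over a smooth scheme $\pi \: V \to S$, we have
$Th(\beta \downarrow V) = \pi_\sharp S^\beta$, where $S^\beta \in SH(V)$ is
the associated invertible object. Over both projective spaces and lens
spaces, let $i$ denote the maps of Thom spectra induced by increasing~$n$,
and let $j \: Th(-(m+1)\gamma^*) \to Th(-m\gamma^*)$ be induced by the zero
section $S^0 \to S^{\gamma^*}$. These maps commute. We write
$$
Y_m = \Sigma L_{-2m}^\infty \quad (m\ge1)
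\qquad\text{and}\qquad
Y = \holim_m Y_m = \Sigma L_{-\infty}^\infty \,.
$$
Since $\gamma^*$ is Zariski locally trivial, $Y_m$ is built by colimits from
spectra $\Sigma^{1-2m,-m} \Sigma^\infty V_+$ with $V$ smooth. Hence it is
bounded below.

The model of the tower in \cite[\S10]{GR23} involves a choice of commuting
homotopies, and powers of the unit $\langle -1 \rangle \in \pi_{0,0}\bS$
that come from permuting suspension coordinates. Neither affects what
follows. We only use the restrictions of $j$ to the finite stages, while
$\langle -1 \rangle$ acts as the identity on $H$-modules and can be absorbed
into the classes $e_m$ below.

By (B) and the Thom isomorphism,
$H \wedge Th(-m\gamma^* \downarrow L^{2n-1})$ is a finite free $H$-module.
We write $v^{-m}$ for the Thom class, so that the cohomology has basis
$u^\epsilon v^k$ with $-m \le k < n-m$. This notation is respected by $i^*$,
and also by $j^*$, since the zero section pulls the Thom class of $\gamma^*$
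back to~$v$.

\begin{definition}
A map $e \: \bS \to Y$, with components $e_m \: \bS \to Y_m$, is
\emph{admissible} if $e_1^*(\Sigma uv^{-1})$ is nonzero in
$H^{0,0} = \bF_\ell$.
\end{definition}

To construct such a map we use one more standard fact.

\begin{itemize}
\item[(E)]
A smooth projective $S$-scheme $V$, with tangent bundle $T_V$, has a
fundamental class $[V] \in \pi_{0,0} Th(-T_V \downarrow V)$, which is Atiyah
dual to $V \to S$ \cite{Hoy17}, and $[S]=1$. Let $W \subset V$ be the
transverse zero locus of a section of a vector bundle~$\beta$, so that
$\beta - T_V$ restricts to $-T_W$. Then $[W]$ and $[V]$ have the same image
in $\pi_{0,0} Th(\beta - T_V \downarrow V)$, under the inclusion and the
zero section, respectively. Indeed, the Gysin map takes $[V]$ to $[W]$, and
its composite with the inclusion is the zero section map. See
\cite[\S3.3, \S4.2]{DJK21}, and compare \cite[Lem.~2.4.10]{Hau23}.
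\end{itemize}

\begin{proposition} \label{prop:e}
There is an admissible map $e \: \bS \to Y$.
\end{proposition}

\begin{proof}
The Euler sequence $0 \to \sO \to m\gamma^* \to T_{\bP^{m-1}} \to 0$ lets us
view $[\bP^{m-1}]$ as a class in
$\pi_{0,0} \Sigma^{2,1} Th(-m\gamma^* \downarrow \bP^{m-1})$. The hyperplane
$\bP^{m-1} \subset \bP^m$ is the transverse zero locus of the last
coordinate, a section of~$\gamma^*$. Its Euler sequence embeds in the
restriction of that of $\bP^m$, and the last copy of $\gamma^*$ maps
isomorphically to the normal bundle. Hence (E) gives
$j[\bP^m] = i[\bP^{m-1}]$.

Next, regard \eqref{eq:gysin} as a cofiber sequence over $\bP^{n-1}$, and
twist it by the virtual bundle $\sO - \sO(-\ell) - m\gamma^*$. Since
$\sO(-\ell)$ is tautologically trivialized over $L^{2n-1}$, the connecting
map has the form
$$
\delta \: \Sigma^{2,1} Th(-m\gamma^* \downarrow \bP^{n-1})
	\longto \Sigma Th(-m\gamma^* \downarrow L^{2n-1}) \,.
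$$
It commutes with $i$ and $j$, by naturality in the base and in the twist.
Let $e_m \in \pi_{0,0} Y_m$ be the image of $\delta[\bP^{m-1}]$. Then
$j e_{m+1} = e_m$, so these classes lift to a map $e \: \bS \to Y$.

For $m=n=1$, the class $\delta[\bP^0]$ is a desuspension of the connecting
map of~\eqref{eq:gysin}. By (B) that map is surjective in cohomology. It
kills $\Sigma 1$, so it takes $\Sigma u$ to a generator. Thus $e$ is
admissible.
\end{proof}

Let $M_m^\bullet = \pi_{*,*}(E^\bullet \wedge Y_m)$. Each $M_m^s$ is free
over $R^s$ on classes dual to the $\Sigma u_0^\epsilon v_0^k$ with
$k \ge -m$. These have bidegrees
\begin{equation} \label{eq:bidegrees}
(1+\epsilon+2k, \ \epsilon+k) \,,
\end{equation}
and the maps $M_{m+1}^s \to M_m^s$ are surjective.

\begin{proposition} \label{prop:homology}
For each admissible $e$ there is a cosimplicial isomorphism
$C^\bullet \cong \lim_m \bar M_m^\bullet$ under which the inclusion of
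$\bar R^\bullet$ corresponds to the map induced by~$e$.
\end{proposition}

\begin{proof}
We first identify the cohomology of the finite stages. Let $U$ be the Thom
class of~$\gamma^*$. Over $\bP^\infty$, the ratio $U_1/U_0$ lies in
$R^1[[v_0]]$. Restriction to the zero section shows that it equals
$v_1/v_0 = \sum_i \xi_i v_0^{\ell^i-1}$, since $v_0$ is not a zero divisor.
Thom classes are multiplicative, so the Thom class of $-m\gamma^*$ changes
by the factor $(v_1/v_0)^{-m}$, as the notation $v^{-m}$ suggests. Together
with~\eqref{eq:coaction}, this shows that the cosimplicial operators act on
the classes $u_0^\epsilon v_0^k$ by the rule~\eqref{eq:vertices}. Let
$C^s_{\ge k} \subset C^s$ consist of the series that only involve powers
$v^{k'}$ with $k' \ge k$. We conclude that the reduction of the
$E^\bullet$-cohomology of $Th(-m\gamma^* \downarrow L^{2n-1})$ is
$C^\bullet_{\ge -m} / C^\bullet_{\ge n-m}$, compatibly with $i^*$ and~$j^*$.

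At each finite stage, $E^s$-homology and $E^s$-cohomology are dual finite
free $R^s$-modules. Reduce, and pass to the colimit over $n$ and then the
limit over~$m$. This identifies $\lim_m \bar M_m^s$ with $\Sigma D^s$, where
$D^s$ is the module of right $\bar R^s$-linear forms $C^s \to \bar R^s$ that
vanish on some $C^s_{\ge k}$. Naturality of the Kronecker pairing gives
\begin{equation} \label{eq:pairing}
(\theta\omega)(\theta c) = \theta(\omega(c))
\end{equation}
for $\omega \in D^s$, $c \in C^s$ and $\theta \: [s] \to [s']$. This formula
determines $\theta\omega$, since for $a = \theta(0)$ the elements
$u_a^\epsilon v_a^k$ span $C^{s'}$ over $\bar R^{s'}$ modulo any
$C^{s'}_{\ge k'}$.

The map $e$ gives forms $\lambda^s \in D^s$ of bidegree $(-1,0)$, with
$\theta\lambda^s = \lambda^{s'}$ for all~$\theta$. The form $\lambda^0$
takes values in $\bar R^0 = \bF_\ell$, so for bidegree reasons it vanishes
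on all $u^\epsilon v^k$ other than $uv^{-1}$. On $uv^{-1}$ it is nonzero, by
admissibility. Applying~\eqref{eq:pairing} to the zeroth vertex
$[0] \to [s]$, we see that $\lambda^s$ is a nonzero scalar times the form
that extracts the coefficient of $uv^{-1}$. Consequently
$$
C^s \longto D^s \,, \qquad c \longmapsto \lambda^s(c \cdot -)
$$
is bijective: up to units, the value of this form on $u^\epsilon v^k$ is the
coefficient of $u^{1-\epsilon} v^{-1-k}$ in~$c$. These bijections commute
with the cosimplicial operators by~\eqref{eq:pairing}, since
$\lambda^{s'}(\theta c \cdot \theta c') = \theta(\lambda^s(cc'))$. They are
$\bar R^s$-linear and take $1$ to~$\lambda^s$, as required.
\end{proof}

\section{The motivic Segal conjecture}
\label{sec:proof}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:e} and the next
result. The latter covers every admissible map, including the particular one
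chosen in~\cite{GR23}.

\begin{theorem}
If $e \: \bS \to \Sigma L_{-\infty}^\infty$ is admissible, then
$e^\wedge_{\ell,\eta}$ is an equivalence in $SH(S)$.
\end{theorem}

\begin{proof}
Let $Z_m$ be the cofiber of $e_m \: \bS \to Y_m$, and let
$K_m^\bullet = \pi_{*,*}(E^\bullet \wedge Z_m)$. Since
$e_m^*(\Sigma uv^{-1})$ is a unit, $R^s \to M_m^s$ is split injective. Its
cokernel $K_m^s$ is free on the classes dual to the
$\Sigma u_0^\epsilon v_0^k$ with $k \ge -m$ and $(\epsilon,k) \ne (1,-1)$.
The maps $K_{m+1}^s \to K_m^s$ are surjective.

Recall that a tower of groups is \emph{pro-zero} if each term receives the
zero map from some later term. This property passes to subquotients and
extensions, and is preserved by tensoring with any fixed vector space.

By Proposition~\ref{prop:homology} and Theorem~\ref{thm:algebra}, the
complex $\lim_m \bar K_m^\bullet \cong C^\bullet / \bar R^\bullet$ is
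acyclic. Each $\bar K_m^s$ is finite in each bidegree, so cohomology
commutes with this limit. A tower of finite groups with limit zero is
pro-zero. Hence $\{H^s(\bar K_m^\bullet)_{t,w}\}_m$ is pro-zero for all $s$,
$t$ and~$w$.

Now fix $(t,w)$. By Lemma~\ref{lem:filtration} and~\eqref{eq:bidegrees}, the
complexes $(K_m^\bullet)_{t,w}$ have compatible filtrations, of a finite
length independent of~$m$, whose $r$-th quotients are the finite sums
$$
\bigoplus_{p+q=r} H^{p,q} \otimes_{\bF_\ell} (\bar K_m^\bullet)_{t+p,w+q} \,.
$$
These have pro-zero cohomology, whether or not the $H^{p,q}$ are finite. It
follows that $\{H^s(K_m^\bullet)_{t,w}\}_m$ is pro-zero for all~$s$. Since
the transition maps of $\{K_m^s\}_m$ are surjective, the Milnor
$\lim$-$\lim^1$ sequences show that
$$
\pi_{*,*} \holim_m \, (E^\bullet \wedge Z_m) \cong \lim_m K_m^\bullet \,,
$$
and that this complex is acyclic. The conditionally convergent spectral
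sequence for the totalization of $\holim_m (E^\bullet \wedge Z_m)$ thus has
$E_2 = 0$, so its abutment vanishes \cite[Thm.~7.1]{Boa99}. Each $Z_m$ is
bounded below, and totalization and completion commute with homotopy limits,
so (D) gives
$$
\Tot \holim_m \, (E^\bullet \wedge Z_m)
\simeq \holim_m \, (Z_m)^\wedge_{\ell,\eta}
\simeq (\holim_m Z_m)^\wedge_{\ell,\eta} \,.
$$
This is the cofiber of $e^\wedge_{\ell,\eta}$, which is therefore a
$\pi_{*,*}$-isomorphism.

Finally, let $V$ be a connected affine scheme that is smooth over~$S$. It
satisfies the same hypotheses as~$S$. Pullback $SH(S) \to SH(V)$ preserves
limits, colimits and Thom spectra, so it commutes with completion and takes
$e$ to an admissible map over~$V$. By what we have just proved, the cofiber
of $e^\wedge_{\ell,\eta}$ receives only null maps from the spectra
$\Sigma^{t,w} \Sigma^\infty V_+$. These generate $SH(S)$, so the cofiber is
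zero.
\end{proof}

\begin{remark}
For $\ell$ odd, $A$ is the classical dual Steenrod algebra with an extra
grading, and Theorem~\ref{thm:algebra} amounts, through the residue pairing,
to the $\Ext$-calculation behind Gunawardena's theorem. For $\ell=2$, one
can delete $z$, $u$, $b$ and the $\tau_i$ from Section~\ref{sec:groupoids}
and grade by weight. What remains is a proof of the calculation
in~\cite{LDMA80} that uses only equation~\eqref{eq:f} and
Lemma~\ref{lem:acyclic}.
\end{remark}

\end{document}
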